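\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\pow}{\mathcal P}
\newcommand{\dist}{\mathcal D}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textit{#1.}\ }

\title{Composing Behavioral Distances without State Explosion}
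\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compositionality results for behavioral distances bound the distance between two composite systems by the distances between their components. Such a bound can be close to $1$ when the true distance is close to $0$, and the known ways to compute the true distance work on a state space of exponential size. We prove that, up to any fixed error, the distance itself is compositional. Fix a type of systems built from nondeterminism, probability and observations, a discount factor, and $\eps>0$. Every pair of states can be assigned a vector of fixed dimension so that the bisimilarity distance between two synchronous products is within $\eps$ of a fixed function of the coordinatewise product of these vectors. The number of components and their sizes are arbitrary. This approximate Feferman--Vaught theorem yields a deterministic algorithm that computes the distance within $\eps$ in time polynomial in the total size of the components.

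The main step is a structure theorem for optimal transport between product measures. If the cost is a continuous function of finitely many multiplicative statistics, then some nearly optimal coupling is close to a linear combination of boundedly many product measures, with a bound independent of the dimension. In addition, we show that the discount cannot be dropped, and that the running time cannot be made polynomial in $1/\eps$ unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A behavioral distance measures how far two states are from being bisimilar~\cite{DGJP,BW}. For an explicitly given Markov chain it can be computed in polynomial time~\cite{CBW}. Most systems of interest, however, are given as compositions of $n$ components and have exponentially many states. A main purpose of compositionality is to reason about such systems one component at a time.

The available results are inequalities. Gebler, Larsen and Tini~\cite{GLT} prove them for the operators of probabilistic process calculi. Kori, Watanabe, Rot and Katsumata~\cite{KWRK} derive them from distributive laws between codensity liftings. For the synchronous product of Markov decision processes, the bound reads
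\begin{equation}\label{eq:old}
d\bigl((x_1,\dots,x_n),(y_1,\dots,y_n)\bigr)\le 1-\prod_{i=1}^n\bigl(1-d(x_i,y_i)\bigr).
\end{equation}
Each component contributes one number, the numbers are multiplied, and a fixed function is applied. The bound comes from coupling each component separately, and it can lose everything. If $n$ fair coins are compared with $n$ coins of bias $n^{-3/4}$, the right-hand side tends to $1$ and the left-hand side tends to $0$.

In this paper we show that a formula of the same shape \emph{determines} the discounted distance up to any error $\eps$, once each component may contribute a fixed finite list of numbers. The length of the list depends neither on $n$ nor on the components.

Since $n$ is unbounded, the error cannot be shared out among the components. Already for two steps of a Markov chain, the distance is a transport problem of exponential size with a non-additive cost, and good couplings correlate all components. We show that these correlations can be taken to have bounded tensor rank.

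Our contributions are
\begin{itemize}
\item a dimension-free structure theorem for optimal transport between product measures (Theorem~\ref{thm:rank}, proved in Sections~\ref{sec:rank}--\ref{sec:construct});
\item an approximate composition theorem for discounted bisimilarity distances, with a polynomial-time algorithm for every fixed error (Theorem~\ref{thm:main}, proved in Section~\ref{sec:summaries});
\item applications, and two limits on how far the theorem can be improved (Section~\ref{sec:examples}).
\end{itemize}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the results and outlines the proof.

\step{Related work}
The bounds in~\cite{GLT,KWRK} use only the distances between the components. Bacci et al.~\cite{BBLM} use the structure of a composite to speed up an exact algorithm, which still works on states of the product. The shape of our theorem is that of Feferman and Vaught~\cite{FV}, who reduce the truth of a formula in a product to finitely many properties of the factors. We know of no earlier polynomial-time approximation of the bisimilarity distance between products with unboundedly many components.

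The closest algorithmic results concern the total variation distance between product distributions, which is one Kantorovich step over the discrete metric. It is $\#\mathrm P$-hard to compute~\cite{BGM}. It has fully polynomial approximation schemes with relative error~\cite{FGJW,FLL}, also for mixtures of products~\cite{Fu}, and a formula up to constant factors~\cite{AKVZ}. These guarantees are stronger than ours in that case, where an optimal coupling is known explicitly. Transport from a product measure with additive costs is studied in~\cite{TSKN,BEMN}.

Several ideas in the proof are borrowed. The use of Hellinger transforms is due to Le Cam~\cite{LeCam}. Lemma~\ref{lem:straight} is a form of displacement convexity of entropy; for other discrete forms, based on crossovers, Knothe couplings and Schr\"odinger bridges, see~\cite{OV,GRST,Samson}. Step~1 of Proposition~\ref{prop:key} is the pinning argument of~\cite{Montanari,RT}, and the Markov chain in Step~3 is inspired by Gy\"ongy's mimicking construction~\cite{Gyongy}. The averaging in Section~\ref{sec:average} follows the usual proof of the Banach--Saks theorem in Hilbert space.

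\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For a vector $z$, $|z|$ is its $\ell_1$ norm, and Lipschitz constants refer to this norm. Products and exponentials of vectors are taken coordinatewise.

\subsection{Behavioral Distances}

Let $\pow$ be the finite powerset functor, $\dist$ the functor of finitely supported probability distributions, and $2=\{0,1\}$. Let $O$ be a set of observations that is closed under forming tuples. We consider coalgebras $c\colon\cX\to F\cX$ for the functors
\[
F::=\mathrm{Id}\mid 2\mid O\mid F\times F\mid \pow F\mid \dist F .
\]
Fix a discount factor $\gamma\in(0,1]$. A pseudometric $d\le1$ on $\cX$ lifts to $d^F$ on $F\cX$ as follows. We put $d^{\mathrm{Id}}=\gamma d$, use the discrete metric on $2$ and $O$, and take the maximum on products. Further,
\begin{align*}
d^{\pow G}(A,A')&=\max\Bigl(\max_{t\in A}\min_{t'\in A'}d^G(t,t'),\ \max_{t'\in A'}\min_{t\in A}d^G(t,t')\Bigr),\\
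d^{\dist G}(\mu,\nu)&=\min\Bigl\{\textstyle\sum_{t,t'}\pi(t,t')\,d^G(t,t') : \pi\text{ is a coupling of }\mu,\nu\Bigr\},
\end{align*}
with $\max\emptyset=0$ and $\min\emptyset=1$. These are the Hausdorff and Kantorovich liftings, which are presented as codensity liftings in~\cite{KWRK}. The \emph{bisimilarity distance} $d_c$ is the least fixed point of $d\mapsto d^F\circ(c\times c)$. The $T$-th iterate from $0$ is denoted by $d_{c,T}$. The map is $\gamma$-Lipschitz in the supremum norm, so $|d_c-d_{c,T}|\le\gamma^T$.

\subsection{Synchronous Products}

We define $\lambda^F\colon F\cX_1\times\dots\times F\cX_n\to F(\cX_1\times\dots\times\cX_n)$ by induction on $F$. It is tupling on $\mathrm{Id}$ and $O$, conjunction on $2$, and componentwise on products. The maps $\lambda^{\pow G}$ and $\lambda^{\dist G}$ take the image under $\lambda^G$ of the Cartesian product and of the product measure. The \emph{synchronous product} of $c_1,\dots,c_n$ is $\lambda^F\circ(c_1\times\dots\times c_n)$. This includes the $n$-ary forms of the three composition operations treated in~\cite{KWRK}.

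\subsection{Measures and Entropy}

For a signed measure $m$, we write $m(\varphi)$ for the integral of $\varphi$, $m^-$ for the negative part, and $\|m\|$ for the total variation norm. Marginals are indicated by subscripts or superscripts. Shannon entropy is $H$, and the Kullback--Leibler divergence is $D$. We write $D(X\|\mu\mid W)$ for the average over $W$ of the divergence of the conditional law of $X$ from $\mu$. It can only increase when $W$ is refined. We use the chain rule, data processing and Pinsker's inequality freely.

For probability measures $P,Q$, put $h^2=\sum(\sqrt P-\sqrt Q)^2$. This is at most $D(P\|Q)$ and at most $D(Q\|P)$. From $P-Q=2\sqrt P(\sqrt P-\sqrt Q)-(\sqrt P-\sqrt Q)^2$ we get
\begin{equation}\label{eq:hell}
|P(\varphi)-Q(\varphi)|\le 2h\,P(|\varphi|^2)^{1/2}+h^2\max|\varphi| .
\end{equation}
Since $x\log x\ge-1$, we also have
\begin{equation}\label{eq:logplus}
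P\bigl(\log^+(P/Q)\bigr)\le D(P\|Q)+1 .
\end{equation}
Given probability measures $\mu$ on $\cX$ and $\nu$ on $\cY$, and a signed measure $m$ on $\cX\times\cY$, put $\err(m)=\|m_X-\mu\|+\|m_Y-\nu\|$.

\begin{lemma}\label{lem:repair}
If $m\ge0$, then some coupling $\pi$ of $\mu,\nu$ satisfies $\|\pi-m\|\le2\err(m)$.
\end{lemma}

Proofs that are not given in the text are in Appendix~\ref{app}.

\section{Overview}\label{sec:overview}

\begin{question}
Can the distance between two synchronous products be obtained from a bounded amount of information about each component? Can it be computed without building the products?
\end{question}

Our main result answers both parts, up to an arbitrary additive error.

\begin{theorem}[composition of distances]\label{thm:main}
Fix $F$, $\gamma<1$ and $\eps>0$.
\begin{enumerate}
\item There are a number $k$, a continuous function $\Psi\colon[0,1]^k\to[0,1]$, and a vector $s(x,y)\in[0,1]^k$ for every pair of states $x,y$ of every $F$-coalgebra, with the following property. For every $n$, all $F$-coalgebras $c_1,\dots,c_n$ with synchronous product $c$, and all states $x_i,y_i$ of $c_i$,
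\[
\Bigl|\,d_c\bigl((x_1,\dots,x_n),(y_1,\dots,y_n)\bigr)-\Psi\Bigl(\prod_{i=1}^n s(x_i,y_i)\Bigr)\Bigr|\le\eps .
\]
\item There is a deterministic algorithm that, given finite coalgebras $c_1,\dots,c_n$ with rational probabilities and states $x_i,y_i$, computes this distance within $\eps$ in time polynomial in the length of the input.
\end{enumerate}
\end{theorem}

The proof is an induction on the depth $T$ and on $F$. The hard case is $\dist$, where the induction hypothesis leads to the following problem. We are given product probability measures $\mu=\bigotimes_i\mu_i$ and $\nu=\bigotimes_i\nu_i$ on finite sets $\prod_i\cX_i$ and $\prod_i\cY_i$, and maps $f_i\colon\cX_i\times\cY_i\to[0,1]^k$. With $f(x,y)=\prod_if_i(x_i,y_i)$, we ask for
\begin{equation}\label{eq:opt}
\opt=\min\{\pi(\Psi\circ f):\pi\text{ is a coupling of }\mu,\nu\}.
\end{equation}
We may assume that $\mu$ and $\nu$ have full support. We regard a coupling as a measure on $\prod_i(\cX_i\times\cY_i)$.

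\begin{definition}
A signed measure on a finite product set has \emph{rank at most $K$} if it equals $\sum_{j=1}^K\alpha_jQ_j$, where the $Q_j$ are product probability measures and $|\alpha_j|\le K$.
\end{definition}

\begin{theorem}[couplings of bounded rank]\label{thm:rank}
For every continuous $\Psi\colon[0,1]^k\to[0,1]$ and every $\eps>0$ there is $K$ with the following property. Every instance of \eqref{eq:opt} has a coupling $\pi$ with $\pi(\Psi\circ f)\le\opt+\eps$ and a signed measure $m$ of rank at most $K$ with $\|\pi-m\|\le\eps$.
\end{theorem}

The bound \eqref{eq:old} uses couplings of rank one. Theorem~\ref{thm:rank} says that bounded rank loses almost nothing. Its proof has three parts.

First, we \emph{straighten} an optimal coupling. After this, every hybrid that takes some coordinates from $Y$ and the others from $X$ has bounded divergence from a product measure (Section~\ref{sec:straight}).

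Second, we pass from $X$ to $Y$ through such hybrids, one random block of coordinates at a time, and replace each step by a mixture of product measures. The result has bounded rank and nearly the same cost. Its marginals are not correct, but they pass any one prescribed test. Their divergence from $\mu$ and $\nu$ is bounded \emph{independently of the test} (Proposition~\ref{prop:key}).

Third, we repeat the construction, using the earlier marginals as the test. The errors are then nearly orthogonal and average out (Section~\ref{sec:average}).

\section{Measures of Bounded Rank}\label{sec:rank}

A family of measures, on products with varying numbers of factors, has \emph{bounded rank} if for every $\eta>0$ there is $K$ such that every member is within $\eta$ of a measure of rank at most $K$. This property is preserved by coordinatewise marginals, by products over disjoint sets of coordinates, and by linear combinations with boundedly many bounded coefficients.

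A \emph{monomial} is a function $t^\beta=\prod_jt_j^{\beta_j}$ on $\R_{\ge0}^K$, where $\beta$ is a rational probability vector and $0^0=1$. The next fact underlies Le Cam's theorem that Hellinger transforms determine a statistical experiment.

\begin{lemma}\label{lem:lecam}
Let $\varphi\colon\R_{\ge0}^K\to\R$ be continuous and positively homogeneous of degree one, and let $\eta>0$. Some linear combination $\tilde\varphi$ of monomials satisfies $|\varphi(t)-\tilde\varphi(t)|\le\eta|t|$ for all $t$.
\end{lemma}

\begin{definition}
Let $a(x)=\sum_ia_i(x_i)$ with $a_i\colon\cX_i\to\R^d$, and write $a_S$ for the sum over $i\in S$. The statistic $a$ is \emph{$V$-tame} for a product measure $\mu$ if $d\le V$, $|a_i|\le V$ for all $i$, and
\[
\sum_i\bigl(|\mu_i(a_i)|+\mu_i(|a_i|^2)\bigr)\le V .
\]
A \emph{$V$-test} for $\mu$ is a function $\phi_0\circ a$, where $a$ is $V$-tame and $\phi_0\colon\R^d\to[0,1]$ is $V$-Lipschitz and $\Z^d$-periodic.
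\end{definition}

Concatenating statistics shows that a Lipschitz $[0,1]$-valued function of boundedly many tests is a test, with a larger $V$.

\begin{lemma}\label{lem:tools}
Fix $V,R\ge1$ and $\eta>0$.
\begin{enumerate}
\item If $a$ is $V$-tame for $\mu$, and $Q$ is a product probability measure with $D(Q\|\mu)\le R$, then $a$ is $V'$-tame for $Q$, where $V'$ depends only on $V$ and $R$.
\item Consider the measures $(\varphi\circ a)\,Q$, where $Q$ is a product probability measure, $a$ is $V$-tame for $Q$, and $\varphi$ is $V$-Lipschitz with $|\varphi|\le V$. They form a family of bounded rank.
\item For every family of nonnegative measures of bounded rank there is $V''$ with the following property. If $m$ is a member and $\mu$ is a product probability measure of full support on the same set, then $\min(1,m/(R\mu))$ is within $\eta$ in $L^1(\mu)$ of a $V''$-test for $\mu$.
\end{enumerate}
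\end{lemma}

\section{Straightening Couplings}\label{sec:straight}

It is convenient to work with additive weights. Let $\cE_i\subseteq\cX_i\times\cY_i\times\mathbb Q_{\ge0}^k$ be finite, and let $e=(e_i)_i$ be a random element of $\prod_i\cE_i$, with $e_i=(X_i,Y_i,w_i)$. Put $w_S=\sum_{i\in S}w_i$ and $w=w_{[n]}$.

\begin{definition}
The law $\pi$ of $e$ is a \emph{$(\kappa,L)$-plan} if $\pi_X\le\kappa\mu$, $\pi_Y\le\kappa\nu$, and $|w|\le L$ almost surely. It is \emph{$C$-straight} if for every $S\subseteq[n]$ the law of the \emph{hybrid} $Z_S=(Y_S,X_{S^c})$ has divergence at most $C$ from $\nu_S\otimes\mu_{S^c}$.
\end{definition}

A plan need not be straight, because $Y_S$ may reveal much about $X_{S^c}$. Such dependence can be removed at almost no cost.

\begin{lemma}[straightening]\label{lem:straight}
Let $\pi$ be a $(\kappa,L)$-plan with $L$ an integer, and let $\eps\in(0,1)$ be rational. Put $C_0=2\log\kappa+2k\log((L+k)/\eps)$. There is a $C_0$-straight $(\kappa,L+k)$-plan $\pi'$ with the same laws of $X$ and of $Y$, such that $|\pi'(\Phi(w))-\pi(\Phi(w))|\le2k\eps$ for every $1$-Lipschitz $\Phi$.
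\end{lemma}

\begin{proof}
Choose $m$ such that $\eps$ and all coordinates of all weights lie in $\frac1m\Z$. Let $I$ and $\Gamma$ be the sets of points of $(\frac1m\Z)^k$ in $[0,\eps)^k$ and in $[0,L+k)^k$. Add a counter $t_\emptyset$, uniform on $I$ and independent of $e$, and put $t_S=t_\emptyset+w_S$.

Consider all laws of $\omega=(e,t_\emptyset)$ under which $(X,t_\emptyset)$ and $(Y,t_{[n]})$ have these same two laws. Take one of maximum entropy, and let $\pi'$ be its $e$-marginal. Then $|w|\le|t_{[n]}|\le L+k$, and every $t_S$ lies in $\Gamma$. Both $\pi(\Phi(w))$ and $\pi'(\Phi(w))$ are within $k\eps$ of the expectation of $\Phi(t_{[n]})$.

For $S\subseteq[n]$, consider the past, the present and the future
\[
P_S=(e_S,X_{S^c},t_\emptyset),\qquad N_S=(Z_S,t_S),\qquad F_S=(Y_S,e_{S^c},t_{[n]}).
\]
The present is a function of the past. It is also a function of the future, since $t_S=t_{[n]}-w_{S^c}$. Any past and future with the same present come from a unique $\omega$. Making $P_S$ and $F_S$ conditionally independent given $N_S$ preserves their laws, and hence the two constraints. By maximality they are already conditionally independent, so
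\[
H(N_S)=H(P_S)+H(F_S)-H(\omega).
\]
Both $P_S$ and $P_{S^c}$ determine $(X,t_\emptyset)$, and together they determine $\omega$. By submodularity, $H(P_S)+H(P_{S^c})\ge H(\omega)+H(X,t_\emptyset)$. Likewise $H(F_S)+H(F_{S^c})\ge H(\omega)+H(Y,t_{[n]})$. Adding gives
\[
H(N_S)+H(N_{S^c})\ge H(N_\emptyset)+H(N_{[n]}).
\]
Let $D_S$ be the divergence of $N_S$ from the product of $\nu_S\otimes\mu_{S^c}$ and the uniform law on $\Gamma$. The cross-entropy terms of $D_S+D_{S^c}$ do not depend on $S$. Hence
\[
D_S\le D_S+D_{S^c}\le D_\emptyset+D_{[n]}\le2\log(\kappa|\Gamma|/|I|)=C_0 .
\]
The last inequality holds because the laws of $N_\emptyset$ and $N_{[n]}$ are pointwise at most $\kappa\mu(x)/|I|$ and $\kappa\nu(y)/|I|$.
\end{proof}

\section{Constructing Couplings of Bounded Rank}\label{sec:construct}

\subsection{Passing One Test}

In the following proposition, the order of the quantifiers matters: $C$ does not depend on $V$ or $\eta$.

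\begin{proposition}\label{prop:key}
Fix $k$, numbers $\kappa,L,C_0\ge1$, $\eps\in(0,1)$, and $\delta$ with $1/\delta$ an integer at least $8$. There is $C$ such that the following holds for all $V\ge1$ and $\eta>0$, and all sufficiently large multiples $N$ of $1/\delta$.

For every $n$, every $C_0$-straight $(\kappa,L)$-plan $\pi$, and all $V$-tests $\phi$ for $\mu$ and $\psi$ for $\nu$, there are a random set $A\subseteq[n]$ and a random probability measure $M$ on $\prod_{i\in A}\cE_i$ such that:
\begin{enumerate}
\item[(a)] the law of $A$ depends only on $n,N,\delta$, and $\Pr[i\notin A]\le4\delta$ for all $i$;
\item[(b)] all possible values of $M$, for all $n,\mu,\nu,\pi,\phi,\psi$, form a family of bounded rank;
\item[(c)] $\E\,D(M_X\|\mu_A)\le C$ and $\E\,D(M_Y\|\nu_A)\le C$;
\item[(d)] $\E\,(M_X\otimes\mu_{A^c})(\phi)\le\E\,(\pi_{X_A}\otimes\mu_{A^c})(\phi)+\eta$, and likewise for $Y,\nu,\psi$;
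\item[(e)] $\E\,M(\Phi(w_A))\le\pi(\Phi(w))+4\delta L+6\eps$ for all $1$-Lipschitz $\Phi\colon\R_{\ge0}^k\to[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$. They may depend on the fixed parameters, on $V$ and on $\eta$, but on nothing else. Write $\phi=\phi_0\circ a$ and $\psi=\psi_0\circ a'$, padded to a common dimension $d$. Discard the points of $\cE_i$ that have probability zero, so that $|w_i|\le L$.

A \emph{noise} on a torus is a strictly positive trigonometric polynomial that is a probability density for the normalized Haar measure. Mixing a Fej\'er kernel with the constant $1$ gives noises whose mean distance from $0$ is arbitrarily small. Put $\Pi=4L/\eps$. Fix a noise $\vartheta_1$ on $\T_1=(\R/\Pi\Z)^k$ with mean distance at most $\eps$. Fix a noise $\vartheta_2$ on $\T_2=(\R/\Z)^d$ with mean distance at most $\eta/(3V)$. Let $U$ have density $\vartheta_1$, independently of $e$, and put $C_1=C_0+\log\max\vartheta_1$. Note that $\vartheta_1$ and $C_1$ do not depend on $V$ or $\eta$.

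Put $u=\delta N$. Throw each $i\in[n]$ independently and uniformly into one of the blocks $B_1,\dots,B_N$. Independently, choose $p$ uniformly in $\{N-4u,\dots,N-3u-1\}$, and $j,j'$ uniformly in $\{0,\dots,u-1\}$. We call these choices the \emph{setup}. Conditional laws and divergences are always taken with the setup fixed, and $\E$ averages over all randomness. For $0\le b\le p$, put
\[
S_b=B_1\cup\dots\cup B_b,\qquad T_b=B_{b+1}\cup\dots\cup B_p,\qquad A=S_p .
\]
Then (a) holds. Let $I_X=B_{p+1}\cup\dots\cup B_{p+j}$ and $I_Y=B_{p+u+1}\cup\dots\cup B_{p+u+j'}$. For $1\le b\le p$, define
\[
W_b=\bigl(X_{T_b},\,Y_{S_{b-1}},\,w_{S_{b-1}}+U,\,X_{I_X},\,Y_{I_Y}\bigr),\qquad
Q_{W_b}=\bigotimes_{i\in B_b}\pi(e_i\in\cdot\mid W_b),
\]
where the third entry of $W_b$ lies in $\T_1$.

\step{Step 1: a block is nearly a product}
For fixed $p$ and $b$, we claim
\begin{equation}\label{eq:pin}
\E\,D(Q^Y_{W_b}\|\nu_{B_b})\le C_1/u,\qquad
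\E\,D\bigl(\pi(Y_{B_b}\in\cdot\mid W_b)\,\big\|\,Q^Y_{W_b}\bigr)\le C_1/u^2,
\end{equation}
and likewise for $X$. The two proofs are the same.

Fix $j$, and let $W^-$ be $W_b$ without its last entry. At least $2u$ blocks are not involved in $W^-$. Call them $B'_1,\dots,B'_{2u}$, and put $I_r=B'_1\cup\dots\cup B'_r$. By symmetry of the blocks, we may compute as if $I_Y=I_{j'}$ and $B_b=B'_{j'+1}$. Write $D[I\mid I']=D(Y_I\|\nu_I\mid W^-,Y_{I'})$, and put
\[
\Delta_r=\E\,D[B'_{r+1}\mid I_r],\qquad \Delta'_r=\E\sum_{i\in B'_{r+1}}D[i\mid I_r].
\]
Given $j'=r$, the two quantities in \eqref{eq:pin} are $\Delta'_r$ and $\Delta_r-\Delta'_r$. In particular $\Delta_r'\le\Delta_r$. By the chain rule and further conditioning,
\[
\Delta_r\le\E\sum_{i\in B'_{r+1}}D[i\mid I_{r+1}\setminus\{i\}]=\Delta'_{r+1}\qquad(r\le 2u-2).
\]
The equality holds because $i$ is equally likely to fall in $B'_{r+1}$ and in $B'_{r+2}$, independently of the other indices. So $\Delta_r$ is nondecreasing.

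Next, $\sum_{r<2u}\Delta_r=\E\,D[I_{2u}\mid\emptyset]\le C_1$. Indeed, the coordinates of $X$ and $Y$ involved here are part of one hybrid, and the counter $w_{S_{b-1}}+U$ has density at most $\max\vartheta_1$ given $e$. Hence $\Delta_u\le C_1/u$. It follows that $\Delta_r'\le C_1/u$ for $r<u$, and that $\sum_{r<u}(\Delta_r-\Delta'_r)\le\Delta'_u\le C_1/u$. Averaging over $j'$ proves \eqref{eq:pin}.

\step{Step 2: replacing one block}
The \emph{state space} is $\T=\T_2\times\T_2\times\T_1$, with the noise $\vartheta=\vartheta_2\otimes\vartheta_2\otimes\vartheta_1$. Below, ``noise'' in a sum means an independent variable with density $\vartheta$. For disjoint $S,T\subseteq[n]$, let $g_{S,T}$ be the density under $\pi$ of
\[
\bigl(a_T(X),\,a'_S(Y),\,w_S+U\bigr)+\text{noise}.
\]
Let $\rho_{S,T}$ be the corresponding density when $X\sim\mu$, $Y\sim\nu$ and the third entry is uniform, all independently. By straightness and data processing,
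\begin{equation}\label{eq:state}
0\le D(g_{S,T}\|\rho_{S,T})\le C_1 .
\end{equation}
Put $g_b=g_{S_b,T_b}$ and $g_b^\circ=g_{S_{b-1},T_b}$, and define $\rho_b,\rho_b^\circ$ in the same way.

Let $\sigma(W_b)=(a_{T_b}(X),a'_{S_{b-1}}(Y),w_{S_{b-1}}+U)$. Draw $N^3$ independent copies $W_b^l$ of $W_b$, and regard them as fixed from now on, like the setup. Define a law $J_b$ as follows. Choose $l$ uniformly, let $\sigma=\sigma(W_b^l)+\text{noise}$, and independently draw $e_{B_b}$ from $Q_{W_b^l}$. Put
\[
\tin=\sigma+(a_{B_b}(X),0,0),\qquad \tout=\sigma+(0,a'_{B_b}(Y),w_{B_b}).
\]
Let $j_b^\tin,j_b^\circ,j_b^\tout$ be the densities of $\tin,\sigma,\tout$. Let $\theta_b$ be the largest of their uniform distances from $g_{b-1},g_b^\circ,g_b$, respectively. We claim
\begin{equation}\label{eq:theta}
\E\,\theta_b=O(N^{-3/2}).
\end{equation}

All these densities are averages of translates of $\vartheta$. So it suffices to compare their Fourier coefficients at the finitely many frequencies of $\vartheta$. Sampling $N^3$ copies changes each coefficient by $O(N^{-3/2})$ in expectation. This settles $\sigma$. We treat $\tout$; the case of $\tin$ is the same with the weights omitted.

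Write $B=B_b$ and $W=W_b$. A character evaluated at $(0,a'_B(Y),w_B)$ has the form $\prod_{i\in B}\chi_i(1+\zeta_i)$. Here $\chi_i$ depends on $Y_i$, $\zeta_i$ depends on $w_i$, $|\chi_i|=|1+\zeta_i|=1$, and $\sum_{i\le n}|\zeta_i|=O(1)$ under $\pi$. Since $\sigma(W)$ is a function of $W$, we must show that the expectations of this product under $\pi(\cdot\mid W)$ and under $Q_W$ differ by $O(N^{-3/2})$ on average. Put $\chi_I=\prod_{i\in I}\chi_i$ and $\Theta(I)=|\chi_I-1|+\sum_{i\in I}|\zeta_i|$. Telescoping the product of the factors $1+\zeta_i$ gives
\begin{equation}\label{eq:expand}
\Bigl|\prod_{i\in B}\chi_i(1+\zeta_i)-\chi_B-\sum_{i\in B}\chi_i\zeta_i\Bigr|\le\sum_{i\in B}|\zeta_i|\,\Theta(B\setminus\{i\}).
\end{equation}
The term $\sum_i\chi_i\zeta_i$ has the same expectation under both laws.

Tameness and $\pi_Y\le\kappa\nu$ give $\E|\chi_B-1|^2=O(1/N)$ under $\pi$. By \eqref{eq:hell}, \eqref{eq:pin} and Cauchy--Schwarz, the two conditional expectations of $\chi_B-1$ differ by $O(N^{-3/2})$ on average. The same applies to $|\chi_B-1|$. Hence $\E\,\Theta(B)=O(N^{-1/2})$ under both laws.

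It remains to bound the right side of \eqref{eq:expand}. Let $I^*$ be the union of $B$ and the last $u$ blocks, none of which is involved in $W$. Extend $Q_W$ to $I^*$ by the same formula. Condition on $I^*$, on the setup outside $I^*$, and on $W$. Under either law, $B$ is now independent of $e_{I^*}$, and contains each element of $I^*$ independently with probability $q=1/(u+1)$. The right side of \eqref{eq:expand} therefore has expectation
\[
q\sum_{i\in I^*}\E\bigl[\,|\zeta_i|\,\Theta(B\setminus\{i\})\bigr].
\]
The law of $B\setminus\{i\}$ is at most twice that of $B$. Under $\pi$ we use that $\sum_i|\zeta_i|=O(1)$ surely. Under $Q_W$ we use that $\zeta_i$ is independent of $\Theta(B\setminus\{i\})$ and that $\sum_i\E|\zeta_i|=O(1)$. In both cases the expectation is $O(q\,\E\,\Theta(B))$. Removing the conditioning gives $O(N^{-3/2})$, which proves \eqref{eq:theta}.

\step{Step 3: gluing the blocks}
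Call the setup and samples \emph{good} if $\sum_b\theta_b\le N^{-1/4}$ and
\[
D(Q^X_{W_b^l}\|\mu_{B_b})+D(Q^Y_{W_b^l}\|\nu_{B_b})\le N^4\qquad\text{for all }b,l .
\]
By \eqref{eq:pin}, \eqref{eq:theta} and Markov's inequality, this has probability $1-o(1)$. In the bad case, let $M$ be the product of the marginals $\pi_i$ of $e_i$ for $i\in A$. It has rank one, and its two divergences in (c) are at most $\log\kappa$.

In the good case, define the \emph{forward chain} as follows. Draw $\Sigma_0$ with density $j_1^\tin$. For $b=1,\dots,p$, draw $e_{B_b}$ from $J_b$ conditioned on $\tin=\Sigma_{b-1}$, and let $\Sigma_b$ be the resulting value of $\tout$. Let $M$ be the law of $e_A$. The \emph{backward chain} starts from $\Sigma_p$ with density $j_p^\tout$ and conditions on $\tout$ instead.

The ratio of the forward law to the backward law is $\prod_{b<p}j_b^\tout(\Sigma_b)/j_{b+1}^\tin(\Sigma_b)$. All our densities on $\T$ lie between $\min\vartheta$ and $\max\vartheta$. So the $b$-th factor is $1+O(\theta_b+\theta_{b+1})$, uniformly. By induction along the chain, for large $N$:
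\begin{enumerate}
\item[(i)] under either chain, the law of $(\Sigma_{b-1},e_{B_b},\Sigma_b)$ is at most twice the law of $(\tin,e_{B_b},\tout)$ under $J_b$;
\item[(ii)] under either chain, the densities of $\Sigma_0$ and $\Sigma_p$ are uniformly within $o(1)$ of $g_0$ and $g_p$;
\item[(iii)] the forward law is at most twice the backward law.
\end{enumerate}

\step{Step 4: proof of (c)}
We compare the forward chain with the following reference experiment. Draw $X\sim\mu_A$ and a single variable $U'$ with density $\vartheta_2$, and put $\alpha_b=a_{T_b}(X)+U'$. The reference law of $X_{B_b}$ given $(\alpha_0,X_{S_{b-1}})$ depends only on $\alpha_{b-1}$. The first entry of $\Sigma_b$ obeys the same recursion $\alpha_b=\alpha_{b-1}-a_{B_b}(X)$.

Let $\ell_b$ be the average divergence, under $J_b$, of the law of $X_{B_b}$ given $\tin$ from this reference conditional law. The chain rule, further conditioning and (i) give, in the good case,
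\[
D(M_X\|\mu_A)\le D(j_1^\tin\|\rho_0)+2\sum_b\ell_b .
\]
The first term is at most $C_1+o(1)$ by \eqref{eq:state}. The map $(x,\sigma)\mapsto(x,\sigma+(a_{B_b}(x),0,0))$ is a bijection. It sends $\mu_{B_b}\otimes\rho_b^\circ$ to a law with second marginal $\rho_{b-1}$ and with the reference conditional law. Hence
\begin{align*}
\ell_b&=D\bigl(J_b(X_{B_b},\sigma)\,\big\|\,\mu_{B_b}\otimes\rho_b^\circ\bigr)-D(j_b^\tin\|\rho_{b-1})\\
&\le N^{-3}\sum_lD(Q^X_{W_b^l}\|\mu_{B_b})+D(j_b^\circ\|\rho_b^\circ)-D(j_b^\tin\|\rho_{b-1}),
\end{align*}
where we used that $X_{B_b}$ and $\sigma$ are independent given $l$. Replacing $j_b^\circ,j_b^\tin$ by $g_b^\circ,g_{b-1}$ changes the last line by $O(\theta_b)$.

Let $\mathsf d(s,t)\in[0,C_1]$ be the expectation of $D(g_{S,T}\|\rho_{S,T})$ when $S$ and $T$ are unions of $s$ and $t$ distinct blocks. For fixed $p$ we have shown
\begin{equation}\label{eq:fw}
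\E\,\ell_b\le\mathsf d(b-1,p-b)-\mathsf d(b-1,p-b+1)+C_1/u+O(N^{-3/2}).
\end{equation}
For fixed $b$, the differences telescope as $p$ runs through its admissible values, and sum to at most $C_1$. Since $p$ takes $u$ values and $b\le N$, we get $\E\sum_b\ell_b\le2C_1/\delta+o(1)$. As $\ell_b\ge0$, restricting to the good case only lowers this expectation. This proves (c) for $X$.

For $Y$ we use the backward chain and the second entry of the state. The analogue of $\ell_b$ is
\[
\ell'_b=D\bigl(J_b(Y_{B_b},\sigma+(0,0,w_{B_b}))\,\big\|\,\nu_{B_b}\otimes\rho_b^\circ\bigr)-D(j_b^\tout\|\rho_b).
\]
The only new feature is the shift by $w_{B_b}$. The third marginal of $\rho_b^\circ$ is uniform and independent of the rest. So the shift affects only the conditional entropy of the third entry given $Y_{B_b}$ and the first two entries. With or without the shift, the conditional density is an average of translates of $\vartheta_1$. Now $\vartheta_1$ is Lipschitz, and $x\log x$ is Lipschitz on $[\min\vartheta_1,\max\vartheta_1]$. Removing the shift therefore changes $\ell_b'$ by at most $C'J_b(|w_{B_b}|)$, where $C'$ depends only on $\vartheta_1$. Since $\E\,J_b(|w_{B_b}|)\le L/N$,
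\[
\E\,\ell'_b\le\mathsf d(b-1,p-b)-\mathsf d(b,p-b)+C_1/u+C'L/N+O(N^{-3/2}).
\]
These differences telescope for fixed $p-b$. So $\E\sum_b\ell_b'\le2C_1/\delta+C'L+o(1)$. This bounds the divergence of the $Y$-marginal $M'_Y$ of the backward chain. By (iii) and \eqref{eq:logplus}, $D(M_Y\|\nu_A)\le\log2+2D(M'_Y\|\nu_A)+2$. This proves (c), with $C$ independent of $V$ and $\eta$.

\step{Step 5: proof of (b), (d) and (e)}
In the good case, $M$ is the sum over $(l_1,\dots,l_p)$ of the product measure $\bigotimes_bQ_{W_b^{l_b}}$ multiplied by the function
\[
\int_\T j_1^\tin(\Sigma_0)\prod_{b=1}^p\frac{N^{-3}\,\vartheta\bigl(\Sigma_{b-1}-(a_{B_b}(X),0,0)-\sigma(W_b^{l_b})\bigr)}{j_b^\tin(\Sigma_{b-1})}\,d\Sigma_0 .
\]
Each $\Sigma_b$ is $\Sigma_0$ plus a signed sum of entries of the statistic $(a_{B_b}(X),a'_{B_b}(Y),w_{B_b})_{b\le p}$. So the integral is a bounded Lipschitz function of this statistic, with constants depending only on $\vartheta$ and $N$. The statistic is tame for the product measure, with a constant of the same kind. For $a$ and $a'$ this follows from goodness and Lemma~\ref{lem:tools}(1). For the weights it follows from $Q_{W_b}(|w_{B_b}|)\le L$. Lemma~\ref{lem:tools}(2) gives (b).

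For (d), note that $(M_X\otimes\mu_{A^c})(\phi)=M(\bar\phi(a_A(X)))$ for the $V$-Lipschitz function $\bar\phi(z)=\mu_{A^c}(\phi_0(z+a_{A^c}))$ on $\T_2$. In the chain, $a_A(X)$ is the first entry of $\Sigma_0-\Sigma_p$. By (ii), up to $o(1)$, the first entry of $\Sigma_p$ has density $\vartheta_2$. The first entry of $\Sigma_0$ has, up to $o(1)$, the law of $a_A(X)+U'$ under $\pi$. So in the good case $M(\bar\phi(a_A))$ and $\pi(\bar\phi(a_A))$ differ by at most $2\eta/3+o(1)$. The bad case contributes $o(1)$. The argument for $\psi$ is the same.

For (e), extend $\Phi$ from $[0,\Pi/2]^k$ to a $1$-Lipschitz function $\bar\Phi$ on $\T_1$ by reflection. Modulo $\Pi$, $w_A$ is the third entry of $\Sigma_p-\Sigma_0$. As in (d), $M(\bar\Phi(w_A))\le\pi(\Phi(w_A))+4\eps+o(1)$ in the good case. By (i), $M(|w_A|)\le2\sum_bJ_b(|w_{B_b}|)$, whose expectation is at most $2L$. So replacing $\bar\Phi$ by $\Phi$ costs at most $4L/\Pi=\eps$ in expectation. Finally, $\E\,\pi(\Phi(w_A))\le\pi(\Phi(w))+4\delta L$.
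\end{proof}

\subsection{Averaging Out the Errors}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By uniform approximation we may assume that $\Psi$ is Lipschitz, say with constant $C_\Psi$. Let $\eps\le1/2$ be rational. In this proof $O(\cdot)$ depends only on $k$ and $\Psi$. We reach error $O(\sqrt\eps)$, which suffices.

\step{Passing to plans}
Fix an optimal coupling $\pi$ and an integer $L_0$ with $e^{-L_0}\le\eps$. For $J\subseteq[k]$, let $\pi^J$ be $\pi$ conditioned on the event $J=\{l:f_l<e^{-L_0}\}$. Discard the events of probability less than $\eps2^{-k}$, and let $p_J$ be the renormalized probabilities of the others. Then
\begin{equation}\label{eq:classes}
\sum_Jp_J\pi^J\le\pi/(1-\eps),\qquad \pi^J\le\kappa\pi\quad\text{with }\kappa=2^k/\eps .
\end{equation}
Fix an integer $m\ge n/\eps$. Let $\cE_i^J$ consist of the triples $(x_i,y_i,w_i)$ with $w_i\in(\frac1m\Z\cap[0,L_0])^k$ such that
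\[
w_{i,l}\le-\log f_{i,l}(x_i,y_i)\quad\text{for all }l,\qquad
w_{i,l}>-\log f_{i,l}(x_i,y_i)-\tfrac1m\quad\text{for }l\notin J .
\]
Everywhere on $\prod_i\cE_i^J$ we have
\[
\Psi(f)\le\Phi_J(w):=\Psi(e^{-w})+C_\Psi\Bigl(k\eps+\sum_{l\in J}e^{-w_l}\Bigr).
\]
Lift $\pi^J$ to a $(\kappa,kL_0)$-plan on $\prod_i\cE_i^J$. For $l\notin J$, round $-\log f_{i,l}$ down. For $l\in J$, choose numbers at most $-\log f_{i,l}$ with sum $L_0$, and round them down. On this plan, $\Phi_J(w)\le\Psi(f)+O(\eps)$.

Now straighten each lifted plan by Lemma~\ref{lem:straight}, and keep the name $\pi^J$. We obtain $C_0$-straight $(\kappa,L)$-plans, with $L=kL_0+k$, whose laws of $X$ and $Y$ are unchanged. They satisfy $\sum_Jp_J\pi^J(\Phi_J(w))\le\opt+O(\eps)$.

\step{The rounds}
Choose $\delta$ with $4\delta L\le\eps$ and $8\delta\log\kappa\le\eps^2$, and take $C$ from Proposition~\ref{prop:key}. Put
\[
\Xi=e^{(C+1)/\eps},\qquad R=\lceil\Xi^2/\eps\rceil,\qquad\eta=\eps/\Xi^2 .
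\]
In round $r=1,\dots,R$ we choose tests $\phi_r,\psi_r$ as described below. We apply the proposition to each $\pi^J$, with these tests, this $\eta$, a common $N$ and fresh randomness. From the resulting $A^J$ and $M^J$ we form
\[
M_r=\sum_Jp_J\,M^J\otimes\bigotimes_{i\notin A^J}\pi_i^J,\qquad
\hat\mu_r=\sum_Jp_J\,M^J_X\otimes\mu_{[n]\setminus A^J},\qquad
\xi_r=\min(\Xi,\hat\mu_r/\mu),
\]
where the weights are forgotten in $M_r$. Put $\xi_{<r}=\sum_{s<r}\xi_s$. We choose $\phi_r$ with
\[
\mu\bigl(|\phi_r-\xi_{<r}/(R\Xi)|\bigr)\le\eta,
\]
and $\psi_r$ in the same way from the $Y$-marginals. By (b), Lemma~\ref{lem:tools}(3) and induction on $r$, these can be $V_r$-tests, with $V_r$ independent of the instance and of the random outcomes. So the measures $\bar M=\frac1R\sum_rM_r$ form a family of bounded rank.

The functions $\Phi_J$ are bounded and Lipschitz, with constants $O(1)$. The coordinates outside $A^J$ add expected weight at most $4\delta L$. So (e), applied to a multiple of $\Phi_J$, gives
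\begin{equation}\label{eq:cost}
\E\,\bar M(\Psi\circ f)\le\opt+O(\eps).
\end{equation}

\step{The marginals}
We have $\sum_iD(\pi^J_{X_i}\|\mu_i)\le\log\kappa$. By (a) and Pinsker's inequality, $\E\|(M_r)_X-\hat\mu_r\|\le\eps$. By (c) and \eqref{eq:logplus}, $\E\|\hat\mu_r-\xi_r\mu\|\le(C+1)/\log\Xi=\eps$.

Condition on the rounds before $r$. All the sets $A^J$ have the same law, so (d) and \eqref{eq:classes} give
\[
\E\,\mu(\xi_r\phi_r)\le\E\,\hat\mu_r(\phi_r)\le\mu(\phi_r)/(1-\eps)+\eta .
\]
Since $\xi_r\le\Xi$ and $\mu(\xi_{<r})\le r-1$, the choice of $\phi_r$ yields
\[
\E\,\mu(\xi_r\xi_{<r})\le(r-1)/(1-\eps)+O(R\,\Xi^2\eta).
\]
For $\bar\xi=\frac1R\sum_r\xi_r$ it follows that
\[
\E\,\mu(\bar\xi^{\,2})\le\Xi^2/R+1/(1-\eps)+O(\eps)=1+O(\eps).
\]
Also $\E\,\mu(\bar\xi)\ge1-\eps$. Hence $\E\,\mu((\bar\xi-1)^2)=O(\eps)$, and so $\E\|\bar M_X-\mu\|=O(\sqrt\eps)$. The same holds for $Y$.

By Lemma~\ref{lem:repair}, the random variable $\bar M(\Psi\circ f)+3\err(\bar M)-\opt$ is at least $\err(\bar M)$. By \eqref{eq:cost} its expectation is $O(\sqrt\eps)$. Fix an outcome where it is at most its expectation. Lemma~\ref{lem:repair} then gives a coupling within $O(\sqrt\eps)$ of $\bar M$, of cost at most $\opt+O(\sqrt\eps)$. Finally, $\bar M$ is within $\eps$ of a measure of rank at most $K$, with $K$ depending only on $\Psi$ and $\eps$.
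\end{proof}

\section{Composing Summaries}\label{sec:summaries}

\begin{definition}
Let $v$ assign a number in $[0,1]$ to every nonempty finite tuple of \emph{items}. We call $v$ \emph{summarizable} if for every $\eps>0$ there are $k$, a continuous $\Psi\colon[0,1]^k\to[0,1]$, and a map $s$ from items to $[0,1]^k$, such that:
\begin{enumerate}
\item $|v(p_1,\dots,p_n)-\Psi(\prod_is(p_i))|\le\eps$ for all tuples;
\item for items $p$ given by finite rational data, one can compute a rational vector $s_n(p)\in[0,1]^k$ in time polynomial in $n$ and the size of $p$, so that the same inequality holds with $s_n$ in place of $s$ for tuples of length $n$.
\end{enumerate}
\end{definition}

Summarizable functions are closed under uniform limits. They are closed under continuous operations with finitely many arguments, by concatenating the vectors. We often use that moving each of $n$ vectors in $[0,1]^k$ by at most $\eta/n$ moves their product by at most $\eta$.

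\subsection{Nondeterminism}

\begin{lemma}\label{lem:mink}
Let $\Lambda\colon[0,1]^k\to[0,1]$ be continuous. Take the nonempty subsets of $[0,1]^k$ as items. Then $(A_1,\dots,A_n)\mapsto\inf\{\Lambda(z_1\cdots z_n):z_i\in A_i\}$ is summarizable.
\end{lemma}

In logarithmic coordinates this is a statement about Minkowski sums. Boundedly many summands are large, and they are handled by counting types. The other summands are handled by support functions.

\begin{corollary}\label{cor:quant}
If $v$ is summarizable, then so are the functions that send finite sets of items $P_1,\dots,P_n$ to the minimum and to the maximum of $v$ on $P_1\times\dots\times P_n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mink} to the sets $s(P_i)$, or $s_n(P_i)$, with $\Lambda=\Psi$ or $\Lambda=1-\Psi$. One more coordinate records whether $P_i$ is empty.
\end{proof}

\subsection{Probability}

A \emph{transport item} consists of distributions $\mu,\nu$ on finite sets $\cX,\cY$ and an item $p(x,y)$ for every $(x,y)\in\cX\times\cY$.

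\begin{proposition}\label{prop:kant}
Let $v$ be summarizable. For a tuple of transport items $(\mu_i,\nu_i,p_i)$, let $v'$ be the least expectation of $v(p_1(x_1,y_1),\dots,p_n(x_n,y_n))$ over the couplings of $\bigotimes_i\mu_i$ and $\bigotimes_i\nu_i$. Then $v'$ is summarizable.
\end{proposition}

\begin{proof}
Take $\Psi$ and $s$ for $v$ and $\eps$, and put $f_i=s\circ p_i$. For the algorithm, put $f_i=s_n\circ p_i$ instead. Then $v'$ is within $\eps$ of $\opt$. For a signed measure $m$, let
\[
\mathcal L(m)=m(\Psi\circ f)+2\err(m)+5\|m^-\| .
\]
Lemma~\ref{lem:repair}, applied to the positive part of $m$, shows that $\mathcal L(m)\ge\opt$. By Theorem~\ref{thm:rank}, $\mathcal L(m)\le\opt+O(\eps)$ for some $m=\sum_{j\le K}\alpha_j\bigotimes_iq_{ij}$, where $K$ depends only on $\Psi$ and $\eps$. We may restrict $\alpha$ to a fixed finite set.

\step{Expressing $\mathcal L$ by products}
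A \emph{table} is a finite family $\tau$ of nonnegative vectors whose sum is $(1,\dots,1)$. The product of two tables consists of all coordinatewise products of their members. For a homogeneous function $\varphi$, put $\varphi[\tau]=\sum_{t\in\tau}\varphi(t)$. For a monomial, this number lies in $[0,1]$ and is multiplicative in $\tau$.

The local choice $(q_{ij})_j$ gives three tables:
\[
\bigl((q_{ij}^X(x))_j,\mu_i(x)\bigr)_x,\qquad\bigl((q_{ij}^Y(y))_j,\nu_i(y)\bigr)_y,\qquad\bigl((q_{ij}(x,y))_j\bigr)_{x,y}.
\]
Each of the three norms in $\mathcal L(m)$ equals $\varphi[\prod_i\tau_i]$ for the corresponding tables $\tau_i$. Here $\varphi(t)$ is $|\sum_j\alpha_jt_j-t_{K+1}|$ or the negative part of $\sum_j\alpha_jt_j$.

To \emph{refine} a table is to split its members into sums of nonnegative vectors. Our functions $\varphi$ are subadditive, so refining the $\tau_i$ cannot decrease $\varphi[\prod_i\tau_i]$. We may therefore let each component also choose refinements of its three tables, without changing the infimum of $\mathcal L$.

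Approximate each $\varphi$ by Lemma~\ref{lem:lecam}, with $\eta=\eps/(K+1)$. Approximate $\Psi$ by a polynomial within $\eps/K^2$. Then $\mathcal L$ is within $O(\eps)$ of $\Lambda_\alpha(\prod_iz_i)$, where $\Lambda_\alpha$ is a fixed linear function. The vector $z_i\in[0,1]^r$ lists the values of finitely many monomials on the three refined tables. It also lists the $q_{ij}$-expectations of the finitely many products of coordinates of $f_i$ that occur in the polynomial.

Let $A_i$ be the set of all attainable $z_i$, and let $A_i^0\subseteq A_i$ consist of those attained without refining. For all sets $A_i'$ with $A_i^0\subseteq A_i'\subseteq A_i$, the number $\opt$ is within $O(\eps)$ of
\[
\inf\bigl\{\Lambda(z_1\cdots z_n):z_i\in A_i'\bigr\},
\]
where $\Lambda$ is $\min_\alpha\Lambda_\alpha$ clipped to $[0,1]$. Lemma~\ref{lem:mink} gives the first condition of summarizability.

\step{Computing the summary}
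Allow only refinements into nonnegative multiples of the points of a rational grid of mesh $\theta$ in the simplex. Let $A_i^\theta\subseteq A_i$ be the resulting set. Every point of the simplex is a convex combination of grid points at distance $O(\theta)$, and monomials are H\"older continuous. So for a fixed $\eta>0$ and a suitable $\theta=1/\mathrm{poly}(n)$, every point of $A_i^0$ is within $\eta/n$ of $A_i^\theta$.

The set $A_i^\theta$ is a linear image of a polytope of polynomial size. The variables are the numbers $q_{ij}(x,y)$ and the coefficients of the grid points. The constraints say that each $q_{ij}$ is a distribution and that the pieces of each vector add up to it. Round the values of the monomials at the grid points to rationals. Then use linear programming to find the cubes of side $\eta/n$ in $[0,1]^r$ that the image meets.

This produces, in polynomial time, a finite rational set within Hausdorff distance $O(\eta/n)$ of $A_i^\theta$, and hence of $A_i^0\cup A_i^\theta$. Take $\eta$ small in terms of $\Lambda$, $r$ and $\eps$, and apply Lemma~\ref{lem:mink} to this set.
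\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a functor $G$ of the grammar, take as items the triples $(c_i,t_i,t_i')$, where $c_i$ is an $F$-coalgebra on $\cX_i$ and $t_i,t_i'\in G\cX_i$. With $c$ the synchronous product, put
\[
v_{G,T}=(d_{c,T})^G\bigl(\lambda^G(t_1,\dots,t_n),\lambda^G(t'_1,\dots,t'_n)\bigr).
\]
We show that $v_{G,T}$ is summarizable, by induction on $T$ and then on $G$.

We have $v_{\mathrm{Id},0}=0$. The function $v_{\mathrm{Id},T+1}$ is $\gamma$ times $v_{F,T}$ evaluated at the items $(c_i,c_i(t_i),c_i(t_i'))$. For $G=2$ the value is $|\prod_it_i-\prod_it_i'|$. For $G=O$ it is $1-\prod_i\mathbf 1[t_i=t_i']$. For a product of functors it is a maximum of two summarizable functions.

For $\pow G$, apply Corollary~\ref{cor:quant} twice to each of the two terms of the Hausdorff distance. For $\dist G$, every coupling of the images under $\lambda^G$ lifts to a coupling of the product measures, so Proposition~\ref{prop:kant} applies. Each step calls the previous one on polynomially many items, and the number of steps is fixed.

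The distance $d_c$ is the uniform limit of $v_{\mathrm{Id},T}/\gamma$, so it is summarizable. This proves (1). For (2), compute the vectors $s_n(x_i,y_i)$ for error $\eps/2$ and multiply them. Then evaluate a fixed rational polynomial that is within $\eps/2$ of $\Psi$.
\end{proof}

\section{Examples and Limits}\label{sec:examples}

\subsection{Systems and Transport Distances}

\begin{example}
Theorem~\ref{thm:main} covers labelled Markov chains ($F=O\times\dist$). It covers the discounted distance on the Markov decision processes of~\cite{KWRK} ($F=\pow\dist$). It also covers probabilistic automata that synchronize on a fixed finite set $\Sigma$ of actions ($F=O\times(\pow\dist)^\Sigma$). No bound is needed on the branching, the number of labels or the smallest probability.
\end{example}

The result on transport has consequences outside the theory of coalgebras.

\begin{corollary}
Fix a rational $p\ge1$ and $\eps>0$. Let two product distributions on $\mathbb Q^n$ be given by their finitely supported rational marginals. Their Kantorovich distance for the metric $\min(1,\|x-y\|_p)$ can be computed within $\eps$ in polynomial time.
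\end{corollary}

\begin{proof}
The metric is summarizable, with $s(x_i,y_i)=e^{-|x_i-y_i|^p}$ and $\Psi(t)=\min(1,(-\log t)^{1/p})$. Apply Proposition~\ref{prop:kant}.
\end{proof}

\subsection{The Role of the Discount and of the Error}

\begin{proposition}
For labelled Markov chains with $\gamma=1$, Theorem~\ref{thm:main}(1) fails for every $\eps<1/2$.
\end{proposition}

\begin{proof}
Put $\theta=n^{-3/4}$, with $n$ large. For $t\ge1$, let $x^t$ and $y^t$ be chains that show a blank label at all times except $t$. At time $t$ they show a coin, with probability of heads $1/2$ and $1/2+\theta$, respectively.

The product of $n$ copies of $(x^t,y^t)$ has distance $O(\theta\sqrt n)\to0$, by Pinsker's inequality. The product over $n$ distinct times has distance $1-(1-\theta)^n\to1$. By compactness of $[0,1]^k$, there are $n$ distinct times whose vectors $s(x^t,y^t)$ are arbitrarily close to each other. The two distances would then differ by at most $2\eps$ plus an arbitrarily small amount.
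\end{proof}

\begin{proposition}
Let $F=2\times\pow\times\pow$. For fixed $\gamma<1$, no algorithm computes the distance between synchronous products within $\eps$ in time polynomial in the input length and $1/\eps$, unless $\mathrm P=\mathrm{NP}$. For $\gamma=1$, it is NP-hard to distinguish distance $0$ from distance $1$.
\end{proposition}

\begin{proof}
View $F$-coalgebras as nondeterministic automata over two letters. Take a CNF formula with $n$ variables and $2^\ell$ clauses. For a truth value $\beta$, let $v_{i,\beta}$ be the complete deterministic binary tree of depth $\ell$. Its inner nodes reject. Its $j$-th leaf accepts exactly when setting variable $i$ to $\beta$ does not satisfy clause $j$. Let $z$ be the same tree with no accepting node.

Let $x_i$ be a rejecting state whose only successors are $v_{i,0}$ and $v_{i,1}$, both under the first letter. Let $y_i=x_i$ for $i>1$. Let $y_1$ be like $x_1$, with the further successor $z$ under the first letter.

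The successors of $(x_1,\dots,x_n)$ are trees, one for each assignment, whose accepting leaves are the clauses that the assignment falsifies. The state $(y_1,\dots,y_n)$ has, in addition, successors with no accepting leaf. So the distance is $0$ if the formula is satisfiable and $\gamma^{\ell+1}$ otherwise. The number $\gamma^{-\ell}$ is polynomial in $2^\ell$.
\end{proof}

\section{Conclusion}

We have shown that the discounted bisimilarity distance between synchronous products is determined, up to any fixed error, by a bounded summary of each component. It can be approximated without building the product. The proof rests on the existence of nearly optimal couplings of bounded rank between product measures.

The result is qualitative in $\eps$. The dimension $k$ and the degree of the running time are very large, and the algorithm for a given $\eps$ uses finitely many built-in constants that depend on $\eps$. Good bounds for particular functors remain to be found. We also leave open whether labelled Markov chains admit approximation with relative error, and which distributive laws other than the synchronous product admit summaries.

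\appendix
\section{Omitted Proofs}\label{app}

\subsection{Omitted Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Scale down the rows of $m$ that exceed $\mu$, and then the columns that exceed $\nu$. This removes mass at most $\|(m_X-\mu)^+\|+\|(m_Y-\nu)^+\|$. The remaining measure has marginals below $\mu$ and $\nu$. Its mass falls short of $1$ by at most $\|(\mu-m_X)^+\|$ plus the removed mass, so by at most $\err(m)$. Add the normalized product of the two marginal deficits.
\end{proof}

\subsection{Omitted Proofs for Section~\ref{sec:rank}}

\begin{proof}[Proof of Lemma~\ref{lem:lecam}]
By homogeneity and the Hahn--Banach theorem, it suffices to show that a finite signed measure $m$ on the simplex that annihilates all monomials is zero. Suppose that it is not. Choose a maximal $I\subseteq[K]$ such that $m$ is nonzero on the open face $\Delta_I$ of points with support $I$.

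If $\beta$ has support $I$, then $t^\beta$ vanishes at the points whose support does not contain $I$. By maximality, $\int_{\Delta_I}t^\beta\,dm=0$. By continuity this holds for all $\beta\in\Delta_I$. Fix $j_0\in I$, and push $t_{j_0}m|_{\Delta_I}$ forward along the injection $t\mapsto(\log(t_j/t_{j_0}))_{j\in I\setminus\{j_0\}}$. The Laplace transform of the image vanishes on an open set, so the image is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tools}]
(1) Apply \eqref{eq:hell} to $\mu_i$ and the $i$-th factor of $Q$, once with $\varphi=a_i$ and once with $\varphi=|a_i|^2$. Sum over $i$, using Cauchy--Schwarz and $\sum_ih_i^2\le R$.

(2) For $|\tau|\le1$, the measure $e^{\langle\tau,a\rangle}Q$ is a product measure. Its mass is at most
\[
\prod_i\bigl(1+|Q(a_i)|+e^VQ(|a_i|^2)\bigr)\le\exp(Ve^V).
\]
Put $\omega(z)=1+\sum_l(e^{z_l}+e^{-z_l})$, so that $Q(\omega\circ a)$ is bounded. By the Arzel\`a--Ascoli theorem, the admissible functions $\varphi$ are totally bounded in the norm $\sup|\varphi|/\omega$. So we may fix $d$ and $\varphi$.

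The function $t_0\cdot(1,e^z,e^{-z})\mapsto t_0\varphi(z)$ extends continuously to the closure of its domain in $\R_{\ge0}^{2d+1}$, with value $0$ where the first coordinate is $0$. By Tietze's theorem on the simplex, it extends to a continuous homogeneous function on $\R_{\ge0}^{2d+1}$. Lemma~\ref{lem:lecam} now approximates $\varphi$ within $\eta\,\omega$ by a linear combination of functions $e^{\langle\tau,z\rangle}$ with $|\tau|\le1$, for any $\eta>0$.

(3) Replace $m$ by a measure of bounded rank $\sum_j\alpha_jP_j$, and clip the ratio to $[0,1]$. It then suffices to approximate $P/\mu$ in $\mu$-probability by a bounded multiple of a test, uniformly over product probability measures $P$.

Put $r_i=P_i/\mu_i$ and $h_i^2=\mu_i((\sqrt{r_i}-1)^2)=2-2\mu_i(\sqrt{r_i})$. Fix a large $H$. If $\sum_ih_i^2>H$, then $\mu(\sqrt{P/\mu})\le e^{-H/2}$, and we use the zero function.

Otherwise let $a_i$ be $\log r_i$ clipped to $[-b,b]$, where $b\ge2$. For a constant $C_b$,
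\[
|a_i|\le C_b|\sqrt{r_i}-1|,\qquad|a_i-2(\sqrt{r_i}-1)|\le C_b(\sqrt{r_i}-1)^2 .
\]
So $a=\sum_ia_i$ is tame, with a constant depending only on $b$ and $H$. Except with probability $H/(e^{b/2}-1)^2$, we have $e^a=\prod_i\max(r_i,e^{-b})$. Since $\mu_i(r_i<e^{-b})\le4h_i^2$, this product exceeds $P/\mu$ by at most $\exp(4e^{-b}H)-1$ in mean. For large $b$, therefore, $e^a$ approximates $P/\mu$ in probability.

By Chebyshev's inequality, $a$ lies in a fixed interval with high probability. On that interval the exponential agrees with a bounded nonnegative periodic Lipschitz function. Rescale $a$ to make the period $1$.
\end{proof}

\subsection{Omitted Proofs for Section~\ref{sec:summaries}}

\begin{proof}[Proof of Lemma~\ref{lem:mink}]
Fix a rational $\eps\in(0,1)$. We find finitely many nonnegative functions $g$ of a set and a number $\delta>0$ with the following property. Suppose that two tuples $(A_i)_i$ and $(A'_j)_j$, of any lengths, satisfy
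\begin{equation}\label{eq:close}
\bigl|e^{-\sum_ig(A_i)}-e^{-\sum_jg(A'_j)}\bigr|\le\delta\qquad\text{for all }g .
\end{equation}
Then every product $\prod_iz_i$ with $z_i\in A_i$ is within $O(\eps)$ of a product $\prod_jz'_j$ with $z'_j\in A'_j$. Here $O(\cdot)$ depends only on $k$.

\step{The functions}
Fix an integer $L$ with $e^{-L}\le\eps$, and put $N=\lceil k^2L/\eps\rceil$. For $J\subseteq[k]$, let $B^J(A)$ be the set of $b\in[0,L]^k$ for which some $z\in A$ satisfies $b_l=-\log z_l$ for $l\notin J$ and $b_l\le-\log z_l$ for $l\in J$.

Fix a finite rational set $\mathcal N\subseteq[-1,1]^k$ such that every $\lambda\in[-1,1]^k$ has some $\lambda'\in\mathcal N$ with $0\le\lambda_l-\lambda'_l\le\eps/(kL)$ for all $l$. For $B\subseteq[0,L]^k$, let $B^\circ=B\cap[0,\eps/k]^k$. Let $h_\lambda(B)=\sup_{b\in B^\circ}\langle\lambda,b\rangle$, or $0$ if $B^\circ$ is empty. Thus $|h_\lambda(B)|\le\eps$. The \emph{type} of $B$ records:
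\begin{itemize}
\item which cubes of a fixed grid of mesh $\eps/N$ it meets;
\item whether $B^\circ$ is empty;
\item the values $h_\lambda(B)$ for $\lambda\in\mathcal N$, rounded down to multiples of $\eps/N$.
\end{itemize}
The functions $g$ are the indicators of the types of $B^J(A)$, and the positive and negative parts of $h_\lambda(B^J(A))$, for all $J$ and $\lambda\in\mathcal N$. Put $N'=2kL+3N$. Choose $\delta$ so small that \eqref{eq:close} forces the two sums either to differ by at most $\eps$ or both to exceed $N'$.

\step{Transferring a product}
Let $z=\prod_iz_i$ and $J=\{l:z_l<e^{-L}\}$. Put $B_i=B^J(A_i)$ and $B_j'=B^J(A_j')$. Choose $b_i\in B_i$ whose sum has $l$-th coordinate $-\log z_l$ for $l\notin J$, and $L$ for $l\in J$. It suffices to find $b'_j\in B'_j$ whose sum is within $O(\eps)$ of $\sum_ib_i$.

Call $i$ \emph{large} if $b_i\notin B_i^\circ$, and \emph{small} otherwise. There are at most $N$ large indices. By \eqref{eq:close}, we can map them injectively to indices $j$ of the same type. For these $j$, choose $b'_j$ in the same cube as $b_i$. The total error is at most $\eps$ in each coordinate.

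All indices $i$ with empty $B_i^\circ$ are large. So the types with empty small part occur equally often in the two tuples, and every remaining index $j$ has nonempty $(B_j')^\circ$.

Let $\theta$ be the sum of the $b_i$ over the small indices, and let $\lambda\in\mathcal N$. Then $\langle\lambda,\theta\rangle\le\sum_{i\text{ small}}h_\lambda(B_i)$. The negative parts of all the $h_\lambda(B_i)$ add up to at most $kL+N\eps$, so the two sums of negative parts differ by at most $\eps$. We claim
\[
\langle\lambda,\theta\rangle\le\sum_{j\text{ remaining}}h_\lambda(B'_j)+3\eps .
\]
If the sums of positive parts also differ by at most $\eps$, this holds because the matched indices contribute equally up to $\eps$. Otherwise the right side is at least $N'-(kL+N\eps+\eps)-N\eps\ge kL\ge\langle\lambda,\theta\rangle$.

Since $h_\lambda$ is monotone in $\lambda$ and $|\theta|\le kL$, the claim extends to all $\lambda\in[-1,1]^k$, with $4\eps$ in place of $3\eps$. By separation, $\theta$ is within $4\eps$ of the closed convex hull of $\sum_{j\text{ remaining}}(B_j')^\circ$.

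The Shapley--Folkman lemma~\cite{Starr} states that a point of the convex hull of a Minkowski sum in $\R^k$ is a sum of points of the convex hulls of the summands, all but at most $k$ of which lie in the summands themselves. Our summands lie in $[0,\eps/k]^k$. So $\theta$ is within $O(\eps)$ of the Minkowski sum itself, as required.

\step{The summary}
Let $v$ be the function in the statement, and put $s(A)=(e^{-g(A)})_g$. By the property just proved, and by symmetry, two tuples whose products of summaries are within $\delta$ have values of $v$ within some $\eps'$. By uniform continuity of $\Lambda$, $\eps'\to0$ as $\eps\to0$. Put
\[
\Psi(t)=\min\Bigl(1,\ \inf_{(A'_j)_j}\Bigl[v\bigl((A'_j)_j\bigr)+\Bigl|t-\prod_js(A'_j)\Bigr|\big/\delta\Bigr]\Bigr).
\]
This function is Lipschitz, and $\Psi(\prod_is(A_i))$ lies between $v((A_i)_i)-\eps'$ and $v((A_i)_i)$.

To compute $s_n(A)$ for a finite rational set $A$, fix a small $\eta>0$. Move each point of $A$ by at most $\eta/n$ so that its coordinates have rational logarithms of polynomial length. This changes $v$ by an amount that tends to $0$ with $\eta$. The sets $B^J(A)$ are now finite unions of rational boxes, so every $g$ can be evaluated exactly in polynomial time. Finally, round the numbers $e^{-g}$ to rationals within $\eta/n$.
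\end{proof}

\end{document}
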